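\documentclass[10pt,DIV=10]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{MQ}{Main question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}

\title{Persisting entropy and Laplace structure for nonlocal cross-diffusion systems on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dietert and Moussa showed that cross-diffusion systems of SKT type on the torus can be mollified without losing their entropy or their Laplace structure. On a domain with boundary their scheme loses the Laplace structure, and their local limit requires linear rates and self-diffusion. We construct, on every smooth bounded domain, mollifiers that keep both structures for any number of species. This gives the local limit on every bounded Lipschitz domain, for nonlinear rates, without self-diffusion, and under a weaker growth condition than was needed on the torus. The Neumann heat kernel is such a mollifier if and only if the domain is convex. For the SKT system we also prove the local limit for three standard mollifiers, including the elliptic relaxation of Bendahmane, Lepoutre, Marrocco and Perthame.
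\end{abstract}

\section{Introduction}

\subsection{Cross-diffusion systems with Laplace and entropy structure}

We consider $n\ge2$ non-negative densities on a bounded connected open set $\Omega\subset\R^d$ with outer normal $\nu$. On $Q_T=(0,T)\times\Omega$ they evolve by
\begin{equation}\label{eq:local}
\partial_tu_i=\Delta\big(\mu_i(u)u_i\big),\qquad
\partial_\nu\big(\mu_i(u)u_i\big)=0,\qquad u_i(0)=u_i^\init .
\end{equation}
The position of the whole nonlinearity under a Laplacian is called the \emph{Laplace structure}. Each rate is the sum of a self-diffusion, which may vanish, and a cross-diffusion:
\begin{equation}\label{A1}\tag{A1}
\mu_i(v)=\kappa_i(v_i)+b_i(v),\qquad (z\kappa_i(z))'\ge0,\qquad
b_i\ge\delta>0,\qquad b_i\text{ independent of }v_i .
\end{equation}
The functions $\kappa_i,b_i$ are continuous for non-negative arguments and $C^1$ for positive ones. Note that $\kappa_i\ge0$.

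The theory of weak solutions rests on two estimates \cite{DLMT,LM}. The duality estimate \cite{PS} comes from the Laplace structure and bounds $\int_{Q_T}\mu_iu_i^2$. Gradient bounds come from an entropy, for which we follow \cite{DM}.

\begin{defi}[Entropy structure]
Let $h_i\in C^0(\R_{\ge0})\cap C^2(\R_{>0})$ and $M_{ij}(v)=h_i''(v_i)\,\partial_j(\mu_i(v)v_i)$. We call $H(u)=\sum_i\int_\Omega h_i(u_i)$ an entropy with dissipations $\alpha_i$ if the $\alpha_i\ge0$ are Borel functions, positive almost everywhere, and
\begin{equation}\label{A2}\tag{A2}
z\cdot M(v)z\ge\sum_i\alpha_i(v_i)^2z_i^2\qquad\text{for all }z\in\R^n,\ v\in\R_{>0}^n .
\end{equation}
\end{defi}

The $h_i$ are convex, so after adding affine functions we assume $h_i\ge0$. We put
\[
G_i(z)=\int_1^z\alpha_i,\qquad D(u)=\sum_i\int_\Omega\alpha_i(u_i)^2|\nabla u_i|^2 .
\]
For rough $u$, $D(u)$ means $\sup_R\sum_i\int|\nabla G_i(T_Ru_i)|^2$, where $T_R$ is the truncation to $[1/R,R]$.

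The basic example is the SKT system \cite{SKT} under detailed balance \cite{CDJ}:
\begin{equation}\label{eq:skt}
\mu_i(v)=d_i+\sum_jd_{ij}v_j,\qquad d_i,d_{ij}\ge0,\qquad \pi_id_{ij}=\pi_jd_{ji},\qquad\pi_i>0 .
\end{equation}
Here $h_i(z)=\pi_i(z\log z-z+1)$ and $\alpha_i(z)^2=\pi_i(d_i/z+2d_{ii})$. A second example is
\begin{equation}\label{eq:power}
\mu_1=d_1+v_2^{a_2},\qquad\mu_2=d_2+v_1^{a_1},\qquad d_i,a_i>0,\qquad a_1a_2\le1,
\end{equation}
with $h_i''(z)=a_iz^{a_i-2}$ and $\alpha_i^2=d_ih_i''$.

For two species on the torus, Dietert and Moussa found a convolution of the rates that keeps both estimates, and proved the limit from the nonlocal to the local system \cite[Theorems 9 and 11]{DM}. For domains with boundary they introduced a second scheme, which keeps the entropy but not the Laplace structure \cite[Remark 8]{DM}. The duality estimate is then unavailable. Their limit theorem on domains \cite[Theorem 14]{DM} covers only \eqref{eq:skt} with all $d_{ii}>0$, and uses an artificial viscosity that vanishes slowly enough. This leaves the following question.

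\begin{MQ}
On a bounded domain, can the rates be mollified so that both structures persist, and does the mollified system converge to \eqref{eq:local} without the help of self-diffusion?
\end{MQ}

We answer both parts positively, with mollifiers that depend only on the domain.

\paragraph{Approximation results}
Mollified rates under a Laplacian appear in the particle limit of Fontbona and M\'el\'eard \cite{FM}, who asked for the local limit. Besides \cite{DM}, it was obtained for triangular systems in \cite{Mou} and under a smallness condition in \cite{CDHJ}. A discretisation of the periodic system is analysed in \cite{HZ}. On bounded domains, relaxation by $(\Id-\ep^2\Delta)^{-1}$ was studied for fixed $\ep$ in \cite{BLMP,LPR}. We know of no earlier proof of its limit $\ep\to0$ for fully coupled systems with large data. Different nonlocal models arise when the Laplacian itself is replaced by a jump operator \cite{GV,HJP}, or when the interaction is a nonlocal drift \cite{JPZ,DHPP}.

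\paragraph{Gradient estimates}
Our condition on the mollifier is a symmetric form of the Bakry--\'Emery bound $|\nabla P_tf|\le P_t|\nabla f|$, see \cite{BGL}. The Neumann heat flow satisfies this bound on convex domains and violates it on the others \cite{Stu}. We use two known tools: the domination of the heat flow on one-forms by the scalar flow \cite{Shi,Hsu}, and Wang's conformal change that makes a boundary convex \cite{Wan,LS}. They give the bound up to a factor $e^{Ct}$. This is not enough, since $M$ may be arbitrarily close to degenerate relative to its diagonal. The new step is to remove that factor by adding a small long-range component to the kernel.

\paragraph{Plan}
Subsection~\ref{sec:scheme} introduces the scheme and Subsection~\ref{sec:results} states the results. Section~\ref{sec:kernels} constructs the kernels, Section~\ref{sec:limit} proves existence and convergence, and Section~\ref{sec:standard} treats standard mollifiers. The appendix concerns the heat kernel on non-convex domains.

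\subsection{Regularisation on a domain}\label{sec:scheme}

We use the same letter for a kernel and its integral operator, and $|\cdot|$ is the operator norm on matrices. On the torus the entropy survives because convolutions commute with the gradient. The following substitute makes sense in the presence of a boundary.

\begin{defi}
Let $\Omega$ be smooth. A positive kernel $K\in C^\infty(\overline\Omega\times\overline\Omega)$ with $K1=1$ and $\partial_\nu K(\cdot,y)=0$ is \emph{admissible} if there is a continuous matrix kernel $J$ such that
\begin{equation}\label{eq:adm}
\nabla Kf=J\nabla f\ \text{ for }f\in H^1(\Omega),\qquad J(y,x)=J(x,y)^T,\qquad |J(x,y)|^2\le K(x,y)K(y,x).
\end{equation}
\end{defi}

In our scheme an individual at $x$ picks a centre $z$ with law $K(x,\cdot)$ and samples the other species independently around $z$. That is, we set
\[
b_i^K[u]=Km_i,\qquad m_i(z)=\int_{\Omega^{n-1}}b_i\big((u_j(x_j))_{j\ne i}\big)\prod_{j\ne i}K(z,x_j)\dd x_j ,
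\]
and consider, with no-flux boundary conditions,
\begin{equation}\label{eq:nonlocal}
\partial_tu_i=\Delta\big(\mu_i^K[u]\,u_i\big),\qquad \mu_i^K[u]=\kappa_i(u_i)+b_i^K[u].
\end{equation}
If $b_i(v)=\sum_{j\ne i}\varphi_{ij}(v_j)$, then simply $b_i^K[u]=\sum_{j\ne i}K^2\varphi_{ij}(u_j)$. Along \eqref{eq:nonlocal} the entropy is dissipated at the rate
\[
I_K(u)=\sum_i\int_\Omega\nabla h_i'(u_i)\cdot\nabla\big(\mu_i^K[u]\,u_i\big).
\]

\begin{prop}\label{prop:entropy}
Assume \eqref{A1} and \eqref{A2}, and let $K$ be admissible. Then $I_K(u)\ge D(u)$ for every $u\in H^1(\Omega)^n$ with values in a compact subset of $\R_{>0}^n$.
\end{prop}

\begin{proof}
On $\Omega^{n+1}$ consider the measure $\mathrm d\mathbb P=\mathrm dz\prod_kK(z,x_k)\dd x_k$ and the functions
\[
U_i=u_i(x_i),\qquad Y_i=\frac{J(z,x_i)\nabla u_i(x_i)}{K(z,x_i)},\qquad
r_i=\frac{K(x_i,z)}{K(z,x_i)}|\nabla u_i(x_i)|^2-|Y_i|^2 .
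\]
By \eqref{eq:adm}, $r_i\ge0$. In the $i$-th term of $I_K$, the part in which $b_i^K[u]$ is not differentiated equals $\int M_{ii}(U)(|Y_i|^2+r_i)\dd\mathbb P$. By the symmetry of $J$, the other part is
\[
\int_\Omega u_ih_i''(u_i)\nabla u_i\cdot J\nabla m_i=\int_\Omega J\big(u_ih_i''(u_i)\nabla u_i\big)\cdot\nabla m_i .
\]
Using $\nabla K=J\nabla$ in each variable $x_j$ gives
\[
\nabla m_i(z)=\sum_{j\ne i}\int\partial_jb_i(U)\,Y_j\prod_{k\ne i}K(z,x_k)\dd x_k ,
\]
so this part equals $\sum_{j\ne i}\int M_{ij}(U)Y_i\cdot Y_j\dd\mathbb P$. Hence
\begin{equation}\label{eq:identity}
I_K(u)=\int\Big(\sum_{i,j}M_{ij}(U)\,Y_i\cdot Y_j+\sum_iM_{ii}(U)\,r_i\Big)\dd\mathbb P .
\end{equation}
By \eqref{A2}, which also gives $M_{ii}\ge\alpha_i^2$, this is at least $\sum_i\int\alpha_i(U_i)^2(|Y_i|^2+r_i)\dd\mathbb P$. The latter equals $D(u)$ because $K1=1$.
\end{proof}

\subsection{Results}\label{sec:results}

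The first theorem says that admissible mollifiers exist without any geometric condition.

\begin{thm}\label{thm:kernels}
Let $\Omega\subset\R^d$ be a smooth bounded domain. For every $\ep>0$ there is an admissible kernel with
\begin{equation}\label{eq:approx}
\sup_y\int_\Omega K(x,y)\dd x\le2,\qquad\sup_x\int_\Omega|x-y|K(x,y)\dd y\le\ep .
\end{equation}
\end{thm}

We use one notion of solution for local and nonlocal systems. A function $u\in L^2(Q_T)$ is a \emph{weak solution} of $\partial_tu=\Delta(\mu u)$ with no-flux condition if $\mu u\in L^1(Q_T)$ and, for a.e.\ $t$, the function $W(t)=\int_0^t\mu u$ lies in $H^1(\Omega)$ and satisfies
\begin{equation}\label{eq:weak}
\int_\Omega(u(t)-u^\init)\phi+\int_\Omega\nabla W(t)\cdot\nabla\phi=0\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
This implies the distributional formulation and the conservation of mass. Our only growth condition is that for every $\eta>0$ there is $C_\eta$ with
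\begin{equation}\label{A3}\tag{A3}
b_i(v)\le\sum_{j\ne i}\Big(\eta\big(h_j(v_j)+v_j^2\big)+C_\eta\big(1+G_j^+(v_j)^2\big)\Big).
\end{equation}
Fix $q>2$ with $q(d-2)<2d$. Let $C_S(\Omega)$ be the best constant in $\|f-\bar f\|_{L^q}\le C_S\|\nabla f\|_{L^2}$, where the bar denotes the mean.

\begin{thm}\label{thm:existence}
Assume \eqref{A1}--\eqref{A3}. Let $\Omega$ be smooth, let $K$ be admissible with \eqref{eq:approx}, and let $\gamma\le u_i^\init\le\gamma^{-1}$ for some $\gamma>0$. Then \eqref{eq:nonlocal} has a weak solution in $C^0([0,T];L^2)\cap L^2(0,T;H^1)$ with values in a compact subset of $\R_{>0}^n$. It satisfies
\begin{itemize}
\item the entropy estimate
\begin{equation}\label{eq:ent}
H(u(t))+\int_0^tD(u)\le H(u^\init);
\end{equation}
\item the duality estimate
\begin{equation}\label{eq:dual}
\sum_i\int_{Q_T}\big(b_i^K[u]+\mu_i^K[u]\,u_i^2\big)\le C_* .
\end{equation}
\end{itemize}
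The constant $C_*$ depends only on $T$, the system, and upper bounds for $H(u^\init)$, $\|u^\init\|_{L^2}$, $C_S(\Omega)$, $|\Omega|$ and $|\Omega|^{-1}$.
\end{thm}

Now let $\Omega$ be a bounded Lipschitz domain. Choose smooth domains $\Omega_m\subset\Omega$ that eventually contain each compact subset of $\Omega$ and satisfy $\sup_mC_S(\Omega_m)<\infty$. For smooth $\Omega$ take $\Omega_m=\Omega$. In general, an exhaustion with uniform Lipschitz character \cite[Theorem 1.12]{Ver} has these properties. Functions on $\Omega_m$ are extended by zero.

\begin{thm}\label{thm:limit}
Assume \eqref{A1}--\eqref{A3}, and let $u^\init\in L^2(\Omega)^n$ be non-negative with $H(u^\init)<\infty$. Let $K_m$ be any admissible kernels on $\Omega_m$ satisfying \eqref{eq:approx} with $\ep_m\to0$. Let $u^m$ be the solutions from Theorem~\ref{thm:existence} with data $T_mu^\init$. Then a subsequence converges in $L^r(Q_T)$, for every $r<2$, to a non-negative weak solution $u$ of \eqref{eq:local} on $\Omega$. The limit satisfies \eqref{eq:ent} for a.e.\ $t$, and $\mu_i(u)u_i^2\in L^1(Q_T)$.
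\end{thm}

\begin{remark}
Theorem 11 of \cite{DM} concerns two species on the torus, with $\kappa_i=0$ and data bounded above and below. It assumes $b_i\le A(1+h_j)$ and $b_i=o(h_j+v_j^2)$ for $j\ne i$. The second condition alone implies \eqref{A3}. Moreover \eqref{A3} holds for all the systems \eqref{eq:power}, whereas that condition fails when some $a_j\ge2$. The use of the Sobolev embedding for this purpose was suggested in \cite[Remark 12]{DM}. Our proofs also apply on the torus, where smooth, positive, even convolution kernels of mass one are admissible with $J=K\,\Id$.
\end{remark}

For the SKT system we obtain the full dissipation and the stronger formulation of \cite[Theorem 14]{DM}, with $d_{ii}>0$ relaxed to $d_i+d_{ii}>0$.

\begin{cor}\label{cor:skt}
Consider \eqref{eq:skt} with $d_i+d_{ii}>0$ for all $i$. If $d_i=0$, replace it in the scheme by an arbitrary positive sequence tending to zero. Then Theorem~\ref{thm:limit} holds, and the limit satisfies \eqref{eq:ent} with $D(u)$ increased by $4\sum_{i<j}\pi_id_{ij}\int_\Omega|\nabla\sqrt{u_iu_j}|^2$. Moreover $\nabla(\mu_i(u)u_i)\in L^1(Q_T)$ and
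\[
-\int_{Q_T}u_i\partial_t\phi+\int_{Q_T}\nabla(\mu_i(u)u_i)\cdot\nabla\phi=\int_\Omega u_i^\init\phi(0)
\]
for all $\phi\in C^\infty([0,T]\times\overline\Omega)$ with $\phi(T)=0$.
\end{cor}

The obvious candidate for Theorem~\ref{thm:kernels} works only on convex domains.

\begin{prop}\label{prop:heat}
Let $\Omega$ be smooth and let $K=e^{t\Delta}$ be the Neumann heat kernel. If $\Omega$ is convex, then $K$ is admissible for all $t>0$. Otherwise, for every small $t$, $I_K$ is negative at some smooth positive state of the two-species system \eqref{eq:skt} with $d_{12}=d_{21}=1$ and $d_{11}=d_{22}=0$.
\end{prop}

For linear rates the local limit survives this loss of the entropy. Let $K_\ep$ be one of
\begin{equation}\label{eq:three}
f\mapsto\rho_\ep\star(\mathbf 1_\Omega f),\qquad e^{\ep^2\Delta},\qquad(\Id-\ep^2\Delta)^{-1}.
\end{equation}
Here $\rho_\ep=\ep^{-d}\rho(\cdot/\ep)$ for an even probability density $\rho\in C_c^2(\R^d)$, and $\Delta$ is the Neumann Laplacian.

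\begin{thm}\label{thm:standard}
Let $\Omega$ be a bounded Lipschitz domain, consider \eqref{eq:skt} with all $d_i>0$, and let $u^\init$ be bounded and non-negative. For every $\ep>0$ the system
\begin{equation}\label{eq:standard}
\partial_tu_i=\Delta(\mu_i^\ep u_i),\qquad\mu_i^\ep=d_i+\sum_jd_{ij}K_\ep u_j,
\end{equation}
with no-flux conditions has a non-negative weak solution with bounded rates $\mu_i^\ep$. As $\ep\to0$, any family of such solutions converges along a subsequence, in $L^r(Q_T)$ for every $r<2$, to a weak solution of the SKT system with $\sqrt{u_i}\in L^2(0,T;H^1_{\mathrm{loc}}(\Omega))$.
\end{thm}

The third choice in \eqref{eq:three} is the model of \cite{BLMP,LPR} with SKT rates and a common relaxation length. Unlike Theorem~\ref{thm:limit}, this theorem does not assert the entropy inequality up to the boundary.

\section{Construction of admissible kernels}\label{sec:kernels}

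In this section $\Omega$ is smooth. For tangent vectors put $\II(X,X)=X\cdot(X\cdot\nabla)\nu$, and choose $c_0\ge0$ with $\II(X,X)\ge-c_0|X|^2$. Fix a positive $w\in C^\infty(\overline\Omega)$ with $\partial_\nu w\le-2c_0w$ on $\partial\Omega$. For convex $\Omega$ take $c_0=0$ and $w=1$. For a scalar kernel $A$ write
\[
A^\sharp(x,y)=A(x,y)\sqrt{w(y)/w(x)} .
\]
This operation respects the composition of operators.

\subsection{A time-changed heat flow}

Let $P_t=e^{tw\Delta}$ with Neumann conditions. This Markov semigroup is symmetric for the measure $\mathrm dx/w$. Its kernel with respect to Lebesgue measure is smooth and positive, and
\begin{equation}\label{eq:gauss}
w(y)P_t(x,y)=w(x)P_t(y,x),\qquad P_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)}\quad(t\le1).
\end{equation}
For the Gaussian bound see \cite[Section 3.2]{Dav}; the proof is the same for the equivalent measure $\mathrm dx/w$. The next lemma combines the two known tools mentioned in the introduction. We prove it in Euclidean terms.

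\begin{lemma}\label{lem:heat}
There are smooth matrix kernels $\vec P_t(x,y)=\vec P_t(y,x)^T$ and $c_1\ge0$ such that $\nabla P_t=\vec P_t\nabla$ on $H^1(\Omega)$ and $|\vec P_t|\le e^{c_1t}P_t^\sharp$ pointwise. For convex $\Omega$ one can take $c_1=0$.
\end{lemma}

\begin{proof}
Let $-\mathcal L$ be the self-adjoint operator on $L^2(\Omega;\R^d)$ associated with the form
\[
\int_\Omega w\Big((\dv X)^2+\sum_{k<l}(\partial_kX_l-\partial_lX_k)^2\Big),\qquad X\in H^1,\quad X\cdot\nu=0 .
\]
Summing over repeated indices, we have
\[
(\mathcal LX)_l=\dv(w\nabla X_l)+\partial_lw\,\dv X-\partial_kw\,\partial_lX_k ,
\]
with the boundary conditions $X\cdot\nu=0$ and $\nu_k(\partial_kX_l-\partial_lX_k)=0$. These are the absolute boundary conditions, which are elliptic \cite[Section 5.9]{Tay}. So $\vec P_t=e^{t\mathcal L}$ has a smooth symmetric kernel. If $f$ is a Neumann eigenfunction of $w\Delta$, then $\nabla f$ satisfies the boundary conditions and $\mathcal L\nabla f=\nabla(w\Delta f)$. By density, $\nabla P_t=\vec P_t\nabla$ on $H^1$.

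Let $X=\vec P_tX_0$ with $X_0\in C_c^\infty(\Omega)$. Where $X\ne0$, write $X=re$ with $r=|X|$. Then
\[
\partial_tr=\dv(w\nabla r)-wr|\nabla e|^2+r\big((e\cdot\nabla w)\dv e-\nabla w\cdot(e\cdot\nabla)e\big)\le\dv(w\nabla r)+C\frac{|\nabla w|^2}{w}r .
\]
Hence $y=\sqrt w\,r$ satisfies $\partial_ty\le w\Delta y+c_1y$, with $c_1=0$ if $w=1$. On the boundary,
\[
r\,\partial_\nu r=\nu_kX_l\partial_lX_k=-\II(X,X)\le c_0r^2 ,
\]
so $\partial_\nu y\le0$. Thus $e^{-c_1t}y-P_ty(0)$ is a smooth Neumann subsolution wherever it is positive. It vanishes initially, so it is non-positive by the maximum principle. This reads $|\vec P_tX_0|\le e^{c_1t}P_t^\sharp|X_0|$. Concentrating $X_0$ at a point gives the kernel bound.
\end{proof}

\subsection{A strictly contracting kernel}

The relation $\nabla K=J\nabla$ determines $J$ only on gradients. We use the remaining freedom to gain a strict inequality for a kernel of Riesz type.

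\begin{lemma}\label{lem:riesz}
Let $d\ge2$. There are $\lambda\in(0,1)$, a scalar kernel $\Pi$ with $\Pi1=1$, and a matrix kernel $\vec\Pi(x,y)=\vec\Pi(y,x)^T$ such that $\nabla\Pi f=\vec\Pi\nabla f$ for $f\in C^\infty(\overline\Omega)$ and
\[
|\vec\Pi|\le\lambda\,\Pi^\sharp,\qquad C^{-1}|x-y|^{3/2-d}\le\Pi(x,y)\le C|x-y|^{3/2-d}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the flat model.} Put
\[
\omega(z)=|z|^{3/2-d},\qquad s(z)=\frac{4|z|^{7/2-d}}{3(2d-7)} .
\]
Then $s\in W^{2,1}_{\mathrm{loc}}(\R^d)$, $\nabla s=-\frac23\omega z$ and $-\Delta s=\omega$. The matrix $B=\omega\,\Id+\nabla^2s$ has the eigenvalue $\omega/3$ on $z^\perp$ and $2(d-1)\omega/3$ in the direction $z$. Therefore
\begin{equation}\label{eq:slack}
\Big|-\nabla^2s+\Big(1-\frac1d\Big)B\Big|=\Big|\omega\,\Id-\frac Bd\Big|\le\lambda_0\,\omega,\qquad\lambda_0=1-\frac1{3d}.
\end{equation}

\emph{Step 2: one chart.} Fix a small $\eta>0$. Near $x_0\in\partial\Omega$ take boundary normal coordinates $\Phi$ centred at $x_0$. In them $\Omega$ is $\{\xi_d>0\}$, and $\partial_\nu=-\partial_{\xi_d}$ on the boundary. We choose the chart so that $D\Phi$ stays within $\eta$ of a fixed orthogonal matrix. Let $\chi\ge0$ be a cutoff supported in the chart, even in $\xi_d$, with $\chi(x_0)>0$. Let $\mathsf R$ be the reflection of the last coordinate. With $\xi=\Phi(x)$ and $\zeta=\Phi(y)$, define
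\[
S^\pm(x,y)=\chi(x)\chi(y)\big(s(\xi-\zeta)\pm s(\xi-\mathsf R\zeta)\big).
\]
Both kernels are symmetric. In each variable, $S^+$ has zero normal derivative and $S^-$ vanishes on the boundary. Set
\[
A=-\Delta_yS^+,\qquad\vec A_1=\nabla_x\otimes\nabla_yS^+ .
\]
Green's formula gives $Af(x)=\int\nabla_yS^+(x,y)\cdot\nabla f(y)\dd y$. Hence $A1=0$ and $\nabla Af=\vec A_1\nabla f$.

For $k<l$ let $S^{kl}=S^+$ if $l<d$, and $S^{kl}=S^-$ if $l=d$. With $\Theta=|\det D\Phi|\,D\Phi^{-1}$, define
\[
\mathcal C=\sum_{k<l}(e_l\partial_{\xi_k}-e_k\partial_{\xi_l})\otimes(e_l\partial_{\zeta_k}-e_k\partial_{\zeta_l})S^{kl},\qquad
\vec A_2(x,y)=\Theta(x)\,\mathcal C(\xi,\zeta)\,\Theta(y)^T .
\]
Each field $\zeta\mapsto(e_l\partial_{\zeta_k}-e_k\partial_{\zeta_l})S^{kl}$ is divergence free and tangent to $\{\zeta_d=0\}$, so it is orthogonal to gradients. Differentiating in $\xi$ and changing variables, we get $\vec A_2\nabla f=0$. Consequently $\vec A=\vec A_1+(1-1/d)\vec A_2$ satisfies
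\begin{equation}\label{eq:inter}
A1=0,\qquad\nabla Af=\vec A\nabla f,\qquad\vec A(y,x)=\vec A(x,y)^T .
\end{equation}

We now collect the terms in which both derivatives fall on $s$. Up to the factor $\chi(x)\chi(y)$, they are
\[
\begin{array}{ll}
\omega(\xi-\zeta)+\omega(\xi-\mathsf R\zeta)&\text{for }-\Delta_\zeta S^+,\\[2pt]
-\nabla^2s(\xi-\zeta)-\nabla^2s(\xi-\mathsf R\zeta)\,\mathsf R&\text{for }\nabla_\xi\otimes\nabla_\zeta S^+,\\[2pt]
B(\xi-\zeta)+B(\xi-\mathsf R\zeta)\,\mathsf R&\text{for }\mathcal C .
\end{array}
\]
Since $|\xi-\mathsf R\zeta|\ge|\xi-\zeta|$, all other terms of $A$ and $\vec A$ are bounded by $E=C_\eta(1+|x-y|^{5/2-d})$. Put $N=\chi(x)\chi(y)(\omega(\xi-\zeta)+\omega(\xi-\mathsf R\zeta))$. Replacing $D\Phi$ by the fixed orthogonal matrix changes the leading terms by at most $C_d\eta N$, where $C_d$ depends only on $d$. So \eqref{eq:slack} gives
\begin{equation}\label{eq:chart}
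|A-N|\le C_d\eta N+E,\qquad|\vec A|\le(\lambda_0+C_d\eta)N+E .
\end{equation}
Near an interior point we do the same with $\Phi=\Id$ and without reflected terms.

\emph{Step 3: summation.} Fix $\lambda\in(\lambda_0,1)$ and then $\eta$ with $\lambda_0+C_d\eta<\lambda(1-C_d\eta)$. Cover $\overline\Omega$ by finitely many sets $\{\chi>0\}$, and let $A,\vec A,N,E$ now denote the sums over these charts. Then \eqref{eq:inter} and \eqref{eq:chart} still hold, and $N$ is comparable to $|x-y|^{3/2-d}$ near the diagonal. As $|x-y|\to0$, we have $E/N\to0$ and $w(y)/w(x)\to1$ uniformly. Hence, for some $r_0>0$ and all $|x-y|\le r_0$, the kernel $A$ is comparable to $|x-y|^{3/2-d}$ and $|\vec A|\le\lambda A^\sharp$. For $|x-y|>r_0$ both $A$ and $\vec A$ are bounded. For a large constant $\Lambda$, the kernels
\[
\Pi=\frac{A+\Lambda}{\Lambda|\Omega|},\qquad\vec\Pi=\frac{\vec A}{\Lambda|\Omega|}
\]
therefore have all the required properties.
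\end{proof}

\subsection{Proof of Theorem~\ref{thm:kernels}}

By \eqref{eq:gauss}, as $t\to0$ we have uniformly
\begin{equation}\label{eq:moments}
\int P_t(x,y)\dd x=\frac{P_tw(y)}{w(y)}\to1,\qquad\int|x-y|P_t(x,y)\dd y\le C\sqrt t .
\end{equation}
If $\Omega$ is convex, in particular if $d=1$, Lemma~\ref{lem:heat} shows that $K=P_t$ is admissible, and we take $t$ small. This also proves the first part of Proposition~\ref{prop:heat}. Otherwise let $\sigma=t^{1/5}$ and
\[
K=(1-\sigma)P_{2t}+\sigma P_t\Pi P_t,\qquad J=(1-\sigma)\vec P_{2t}+\sigma\vec P_t\vec\Pi\vec P_t .
\]
These kernels are smooth, $K>0$, $K1=1$ and $\partial_\nu K(\cdot,y)=0$. Moreover $J$ is symmetric and $\nabla K=J\nabla$. As $\Pi$ is bounded on $L^1$ and $\sigma\to0$, \eqref{eq:moments} gives \eqref{eq:approx} for small $t$.

It remains to bound $J$. By \eqref{eq:gauss} and \eqref{eq:moments}, both $P_t(x,\cdot)$ and $P_t(\cdot,x)$ have mass at least $c>0$ within distance $C\sqrt t$ of $x$. The lower bound on $\Pi$ and the Gaussian bound give
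\[
(P_t\Pi P_t)(x,y)\ge c\,(|x-y|+\sqrt t)^{3/2-d}\ge c'\,t^{3/4}P_{2t}(x,y).
\]
Since $t=o(\sigma t^{3/4})$ and $\lambda<1$, for small $t$ we get
\[
(e^{2c_1t}-1)P_{2t}\le\sigma(1-\lambda e^{2c_1t})\,P_t\Pi P_t .
\]
Together with Lemmas~\ref{lem:heat} and~\ref{lem:riesz}, this yields
\[
|J|\le e^{2c_1t}\big((1-\sigma)P_{2t}+\sigma\lambda P_t\Pi P_t\big)^\sharp\le K^\sharp .
\]
By symmetry, $|J(x,y)|^2\le K^\sharp(x,y)K^\sharp(y,x)=K(x,y)K(y,x)$. \qed

\section{The scheme with admissible kernels}\label{sec:limit}

We follow the strategy used on the torus in \cite[Section 2]{DM}.

\subsection{Existence of regularised solutions}

We first recall the duality estimate.

\begin{lemma}\label{lem:dual}
Let $\Omega$ be Lipschitz and $\mu\ge0$. Let $u\ge0$ satisfy \eqref{eq:weak} with $\mu u\in L^2(0,T;H^1)$. Then, with $C$ depending only on the Poincar\'e constant,
\[
\int_{Q_T}\mu u^2\le C\|u^\init\|_{L^2}^2+\bar u^2\int_{Q_T}\mu\,\mathbf 1_{u\le2\bar u}.
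\]
\end{lemma}

\begin{proof}
Take $\phi=\mu u=\partial_tW$ in \eqref{eq:weak} and integrate in time. With Poincar\'e's inequality,
\[
\int_{Q_T}\mu u(u-\bar u)=\int_\Omega W(T)(u^\init-\bar u)-\frac12\|\nabla W(T)\|_{L^2}^2\le C\|u^\init\|_{L^2}^2 .
\]
Conclude with $2u(u-\bar u)\ge u^2-\bar u^2\mathbf 1_{u\le2\bar u}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
\emph{A priori estimates.} Consider a solution with the stated regularity. Then $\partial_tu_i\in L^2(0,T;(H^1)')$, so the chain rule gives $\frac{\mathrm d}{\mathrm dt}H(u)=-I_K(u)$. Proposition~\ref{prop:entropy} yields \eqref{eq:ent}.

Let $g_j=G_j^+(u_j)$. By conservation of mass, $g_j\le G_j^+(2\bar u_j)$ on at least half of $\Omega$. The Sobolev--Poincar\'e inequality and \eqref{eq:ent} then give
\begin{equation}\label{eq:g}
\int_0^T\|g_j\|_{L^q}^2\le C .
\end{equation}
The operator $K^2$ has norm at most $4$ on $L^1$, so \eqref{A3} implies
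\[
\int_{Q_T}b_i^K[u]\le4\eta\sum_j\int_{Q_T}u_j^2+C_\eta' .
\]
Lemma~\ref{lem:dual} gives $\int\mu_i^K[u]u_i^2\le C+C\int b_i^K[u]$. Since $\mu_i^K[u]\ge\delta$, a small $\eta$ yields \eqref{eq:dual}. The same constant works on every shorter time interval.

\emph{Construction.} Fix $R>\gamma^{-1}$. For $v\in L^2(Q_T)^n$ put $\beta_i=b_i^K[T_Rv]$, and let $a_i$ be $(z\kappa_i(z))'$ evaluated at $T_Rv_i$. Let $u_i$ be the variational solution of the linear no-flux problem
\[
\partial_tu_i=\dv\big((a_i+\beta_i)\nabla u_i+u_i\nabla\beta_i\big),\qquad u_i(0)=u_i^\init .
\]
The coefficients are bounded independently of $v$, and $a_i+\beta_i\ge\delta$. So $u$ is bounded in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$. The map $v\mapsto u$ has relatively compact range in $L^2(Q_T)^n$ by the Aubin--Lions lemma. It is continuous by dominated convergence and uniqueness for the linear problem. Schauder's theorem gives a fixed point.

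Since $K$ is smooth and bounded below, $\|\Delta\beta_i\|_{L^\infty(\Omega)}\le C_K\int_\Omega\beta_i$. Since $\partial_\nu\beta_i=0$, comparison with functions of time alone gives
\[
\gamma e^{-F(t)}\le u_i(t)\le\gamma^{-1}e^{F(t)},\qquad F(t)=C_K\sum_i\int_0^t\int_\Omega\beta_i .
\]
Choose $R=\gamma^{-1}e^{C_KC_*+1}$. As long as $F(t)\le C_KC_*+1$, the truncation is inactive on $[0,t]$. There $u$ solves \eqref{eq:nonlocal}, and \eqref{eq:dual} gives $F(t)\le C_KC_*$. As $F$ is continuous and $F(0)=0$, this holds up to $T$.
\end{proof}

\subsection{From the nonlocal to the local system}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By convexity $h_i(T_mz)\le h_i(z)+h_i(1)$. So the truncated data converge in $L^2$, and their entropies converge to $H(u^\init)$. Thus \eqref{eq:ent}, \eqref{eq:dual} and \eqref{eq:g} hold uniformly in $m$. In particular $u^m$ is bounded in $L^2(Q_T)$. For every $R>0$, the function $p_i^m=\mu_i^{K_m}[u^m]u_i^m$ satisfies
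\begin{equation}\label{eq:flux}
p_i^m\le\frac1R\,\mu_i^{K_m}[u^m](u_i^m)^2+R\Big(\max_{[0,R]}\kappa_i+b_i^{K_m}[u^m]\Big),
\end{equation}
so it is bounded in $L^1(Q_T)$.

\emph{Step 1: compactness.} The function $F_i(z)=\int_0^z\min(1,\alpha_i)$ is continuous and strictly increasing. Hence for every $\eta>0$ there is $C_\eta$ with
\[
|a-b|\le\eta(1+a^2+b^2)+C_\eta|F_i(a)-F_i(b)|\qquad(a,b\ge0).
\]
Let $\Omega'\Subset\Omega$. As $\nabla F_i(u_i^m)$ is bounded in $L^2$, the differences $u_i^m(t,x+h)-u_i^m(t,x)$ tend to zero in $L^1((0,T)\times\Omega')$ as $h\to0$, uniformly for large $m$. So $u_i^m$ is uniformly close to its spatial mollifications. For a fixed mollifier these are bounded in $W^{1,1}((0,T)\times\Omega')$, because $\partial_tu_i^m=\Delta p_i^m$. Hence $u^m$ is relatively compact in $L^1((0,T)\times\Omega')$. With the $L^2$ bound, a subsequence converges to some $u$ almost everywhere and in $L^r(Q_T)$ for $r<2$.

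\emph{Step 2: the rates.} We show that $b_i^{K_m}[u^m]\to b_i(u)$ in $L^1(Q_T)$. First, $b_i(u)\in L^1(Q_T)$ by \eqref{A3} and Fatou's lemma. On $(0,T)\times\Omega_m^{n+1}$ consider
\[
\mathrm d\mathbb P_m=\mathrm dt\dd x\;K_m(x,z)\dd z\prod_{j\ne i}K_m(z,x_j)\dd x_j,\qquad U^m=(u_j^m(t,x_j))_{j\ne i}.
\]
It suffices to prove that $\int|b_i(U^m)-b_i(u(t,x))|\dd\mathbb P_m\to0$.

The marginal in $(t,x)$ is Lebesgue measure, the marginal in $(t,x_j)$ has density at most $4$, and $\int|x_j-x|\dd\mathbb P_m\le C\ep_m$. Approximating $u_j$ in $L^1$ by Lipschitz functions, we find
\[
\int|u_j^m(t,x_j)-u_j(t,x)|\dd\mathbb P_m\to0 .
\]
Let $E_R$ be the set where some $u_j^m(t,x_j)$ or $u_j(t,x)$, $j\ne i$, exceeds $R$. The contribution of the complement of $E_R$ tends to zero, since $b_i$ is uniformly continuous on bounded sets. By the mass bound, almost every time slice of $E_R$ has measure at most $C/R$. So \eqref{A3}, H\"older's inequality and \eqref{eq:g} give
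\[
\int_{E_R}b_i(U^m)\dd\mathbb P_m\le C\eta+C_\eta'R^{2/q-1}.
\]
Also $\int_{E_R}b_i(u)\dd\mathbb P_m\to0$ as $R\to\infty$, uniformly in $m$, because $b_i(u)$ is integrable. Letting $m\to\infty$, then $R\to\infty$, then $\eta\to0$ proves the claim.

\emph{Step 3: the equation.} Along a subsequence $p_i^m\to\mu_i(u)u_i$ almost everywhere. By \eqref{eq:flux}, \eqref{eq:dual} and Step 2 the sequence is uniformly integrable, so it converges in $L^1(Q_T)$. Hence $W_i^m=\int_0^tp_i^m$ converges in $L^1(Q_T)$ to $W_i=\int_0^t\mu_i(u)u_i$. Testing \eqref{eq:weak} on $\Omega_m$ with $W_i^m(t)$ and using Poincar\'e's inequality bounds $\mathbf 1_{\Omega_m}\nabla W_i^m$ in $L^2(Q_T)$. Its weak limit is $\nabla W_i$. As $\Omega$ is Lipschitz, $W_i(t)\in H^1(\Omega)$ for a.e.\ $t$, and \eqref{eq:weak} passes to the limit for every $\phi\in H^1(\Omega)$.

The estimates for $u$ follow from Fatou's lemma and from the weak convergence of $\nabla G_i(T_Ru_i^m)$ to $\nabla G_i(T_Ru_i)$ in $L^2((0,T)\times\Omega')$, for every $R$ and $\Omega'\Subset\Omega$.
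\end{proof}

\subsection{Limit for the SKT system}

\begin{proof}[Proof of Corollary~\ref{cor:skt}]
For linear rates, conservation of mass bounds $b_i^{K_m}[u^m]$ in $L^1$, so Lemma~\ref{lem:dual} gives \eqref{eq:dual} directly. If $d_i=0$, this bounds $u_i^m$ in $L^3$, because $d_{ii}>0$. Increasing $d_i$ preserves \eqref{A2}. Hence the previous proof applies in all cases.

By detailed balance,
\[
\sum_{i,j}M_{ij}(U)Y_i\cdot Y_j=\sum_i\alpha_i(U_i)^2|Y_i|^2+\sum_{i<j}\pi_id_{ij}\frac{|U_jY_i+U_iY_j|^2}{U_iU_j}.
\]
For fixed $z$, the averages of $U_iU_j$ and $U_jY_i+U_iY_j$ in \eqref{eq:identity} are $Ku_i\,Ku_j$ and its gradient. By the Cauchy--Schwarz inequality,
\[
I_K(u)\ge D(u)+4\sum_{i<j}\pi_id_{ij}\int_\Omega\big|\nabla\sqrt{Ku_i\,Ku_j}\big|^2 .
\]
As in Step 2, $K_mu_i^m\to u_i$ in $L^1(Q_T)$. Weak lower semicontinuity gives the improved entropy inequality. It follows that $\mu_i(u)u_i=d_iu_i+\sum_jd_{ij}u_iu_j$ is a sum of squares of functions in $L^2(0,T;H^1)$, so its gradient is integrable. Finally, test \eqref{eq:weak} with $\partial_t\phi(t)$ and integrate by parts in time.
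\end{proof}

\section{Standard mollifiers}\label{sec:standard}

Here $\Omega$ is Lipschitz. We prove Theorem~\ref{thm:standard} by localising the entropy away from the boundary and paying for the errors with the duality estimate. Let $h(z)=z\log z-z$. We read $|\nabla f|^2/f$ as $4|\nabla\sqrt f|^2$.

\subsection{The Kolmogorov equation}

The first part of the next lemma is classical; see \cite{Mou} for the torus.

\begin{lemma}\label{lem:kol}
Let $0<\delta\le\mu\le C$ on $Q_T$ and $0\le u^\init\in L^2(\Omega)$. Then $\partial_tu=\Delta(\mu u)$ has a unique weak solution. It is non-negative and satisfies
\[
\int_{Q_T}\mu u^2\le C_\Omega\|u^\init\|_{L^2}^2+\bar u^2\int_{Q_T}\mu .
\]
For fixed bounds on $\mu$, the map $\mu\mapsto u$ is continuous in $L^2(Q_T)$. If also $\Delta\mu\in L^2(0,T;L^2_{\mathrm{loc}})$, then $\sqrt u\in L^2(0,T;H^1_{\mathrm{loc}})$ and, for $0\le\chi\in C_c^\infty(\Omega)$,
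\begin{equation}\label{eq:locent}
\int_{Q_T}\chi\Big(\mu\frac{|\nabla u|^2}u-u\Delta\mu\Big)\le\int_\Omega\chi\,(h(u^\init)+1)+\int_{Q_T}\mu\,h(u)\Delta\chi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal N=(\Id-\Delta)^{-1}$. The equation is equivalent to
\[
\frac{\mathrm d}{\mathrm dt}\int u\,\mathcal Nv+\int\mu u\,(v-\mathcal Nv)=0\qquad\text{for all }v\in L^2(\Omega).
\]
The first integral is the scalar product of $(H^1)'$. The second is a bounded form on $L^2$, coercive up to a multiple of the squared $(H^1)'$ norm. Lions' theorem for $L^2\subset(H^1)'$ gives existence and uniqueness. It also gives $\|\tilde u-u\|_{L^2(Q_T)}\le C\|(\tilde\mu-\mu)u\|_{L^2(Q_T)}$, and hence the continuity.

Extend $\mu$ by $\delta$ and mollify it in $x$ to get $\mu_k$. The corresponding $u_k$ is the variational solution of $\partial_tu_k=\dv(\mu_k\nabla u_k+u_k\nabla\mu_k)$. It is non-negative and Lemma~\ref{lem:dual} applies. Put $\psi=h(\cdot+1/k)$. Testing with $\chi\psi'(u_k)$ gives
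\[
\frac{\mathrm d}{\mathrm dt}\int\chi\psi(u_k)+\int\chi\mu_k\psi''(u_k)|\nabla u_k|^2=\int\chi\big(u_k\psi'(u_k)-\psi(u_k)\big)\Delta\mu_k+\int\mu_k\psi(u_k)\Delta\chi .
\]
Integrate in time, use $\psi\ge-1$, and let $k\to\infty$. The right side converges because $u_k\to u$ in $L^2(Q_T)$, and the gradient term is weakly lower semicontinuous.
\end{proof}

\subsection{Localisation of the entropy}

The next computation is modelled on the IMS localisation formula for Schr\"odinger operators.

\begin{lemma}\label{lem:ims}
Fix $\theta\in C_c^\infty(\Omega)$ and put $\mathcal F(f)=\int\theta^2|\nabla f|^2/f$. For non-negative $f,g\in L^2(\Omega)$ with $\sqrt f,\sqrt g\in H^1_{\mathrm{loc}}$, let
\[
\mathcal E(f,g)=\int_\Omega\theta^2\Big(\frac{|\nabla f|^2}fK_\ep g+\frac{|\nabla g|^2}gK_\ep f-f\Delta K_\ep g-g\Delta K_\ep f\Big).
\]
For each choice in \eqref{eq:three}, with $C$ independent of $\ep>0$,
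\[
\mathcal E(f,g)\ge-C\|f\|_{L^2}\|g\|_{L^2}-C\ep^2\big(\|g\|_{L^1}\mathcal F(f)+\|f\|_{L^1}\mathcal F(g)\big).
\]
\end{lemma}

\begin{proof}
Consider first the convolution. The first two terms are at least
\[
-2\iint\rho_\ep(x-y)\theta(x)\theta(y)\nabla f(x)\cdot\nabla g(y).
\]
Integrating by parts in $x$ and $y$, we get $\mathcal E(f,g)\ge-\iint L(x,y)f(x)g(y)$, where $z=x-y$ and
\[
L=\Delta\rho_\ep(z)(\theta(x)-\theta(y))^2+2\nabla\rho_\ep(z)\cdot\big(\theta(x)\nabla\theta(y)-\theta(y)\nabla\theta(x)\big)+2\rho_\ep(z)\nabla\theta(x)\cdot\nabla\theta(y).
\]
Now $|L|\le C(|z|^2|\Delta\rho_\ep|+|z||\nabla\rho_\ep|+\rho_\ep)$, and the integral of this bound over $z$ does not depend on $\ep$. Young's inequality gives $\mathcal E\ge-C\|f\|_{L^2}\|g\|_{L^2}$. The same argument applies to the Gaussian heat kernel $\Gamma_t$ of $\R^d$.

Next let $Z(t)=e^{t\Delta}g-\Gamma_t\star(\mathbf 1_\Omega g)$, extended by zero to $t<0$. It solves the heat equation in $\R\times\Omega$, and $\|Z(t)\|_{L^1(\Omega)}\le2\|g\|_{L^1}$. Interior estimates give $|\partial_tZ|=|\Delta Z|\le C\|g\|_{L^1}$ on the support of $\theta$, and thus $|Z|\le Ct\|g\|_{L^1}$ there. This proves the claim for $e^{\ep^2\Delta}$.

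Finally, $\mathcal E$ is linear in $K_\ep$, and $(\Id-\ep^2\Delta)^{-1}=\lim_{a\downarrow0}\int_a^\infty e^{-s}e^{s\ep^2\Delta}\dd s$. By the spectral theorem this limit holds strongly from $L^2$ to the domain of $\Delta$. Averaging the previous case therefore gives the last one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Each $K_\ep$ is positive and symmetric, is a contraction on $L^1$, and maps $L^2$ to $H^1$, hence $(H^1)'$ to $L^2$. As $\ep\to0$ it tends strongly to the identity on $L^1$.

\emph{Existence.} Given rates with $d_i\le\mu_i\le d_i+R$, solve the equations of Lemma~\ref{lem:kol} and set $\tilde\mu_i=d_i+\min(R,\sum_jd_{ij}K_\ep u_j)$. This map is continuous in $L^2(Q_T)^n$. It is compact, since the $u_j$ lie in a compact subset of $L^2(0,T;(H^1)')$ by the Aubin--Lions lemma. So it has a fixed point. There, conservation of mass and Lemma~\ref{lem:kol} give
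\begin{equation}\label{eq:dual2}
\int_{Q_T}\mu_i(1+u_i^2)\le C
\end{equation}
independently of $R$ and $\ep$.

It remains to bound $K_\ep u_i$ independently of $R$. The first two operators map $L^1$ to $L^\infty$, which suffices. For the resolvent we use an argument of \cite{LPR}. The function $V=\ep^2K_\ep u_i(t)+W_i(t)\ge0$ lies in the domain of the Neumann Laplacian, and $-\Delta V=u_i^\init-K_\ep u_i(t)\le u_i^\init$. Therefore
\[
V=e^\Delta V-\int_0^1e^{s\Delta}\Delta V\dd s\le C\|V\|_{L^1}+\|u_i^\init\|_{L^\infty},
\]
and $\|V\|_{L^1}$ is bounded by \eqref{eq:dual2}. For large $R$ the fixed point solves \eqref{eq:standard}.

\emph{Convergence.} Every non-negative solution with bounded rates satisfies \eqref{eq:dual2}. Apply \eqref{eq:locent} with $\chi=\theta^2$, multiply by $\pi_i$ and sum. By detailed balance, \eqref{eq:dual2} and $|h(z)|\le C(1+z^2)$,
\[
\int_0^T\Big(\sum_i\pi_id_i\,\mathcal F(u_i)+\frac12\sum_{i,j}\pi_id_{ij}\,\mathcal E(u_i,u_j)\Big)\le C_\theta .
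\]
By Lemma~\ref{lem:ims} and the $L^2$ bound, $\int_0^T\mathcal F(u_i)\le C_\theta'$ for small $\ep$. Step 1 of the proof of Theorem~\ref{thm:limit} uses only interior gradient bounds, so it gives a subsequence converging in $L^r(Q_T)$, $r<2$, to some $u$. Then $\mu_i^\ep\to\mu_i(u)$ in $L^1(Q_T)$, and Step 3 shows that $u$ is a weak solution. The interior bound on $\nabla\sqrt{u_i}$ passes to the limit.
\end{proof}

\appendix
\section{The heat kernel on non-convex domains}

We prove the second part of Proposition~\ref{prop:heat}. Take $\pi_i=1$, and write $\ep^2=2t$ and $P=K^2=e^{\ep^2\Delta}$. For smooth positive $f,g$ with zero normal derivatives, $I_K(af,ag)=a^2E+O(a)$ as $a\to\infty$, where
\[
E=-\int_\Omega\big(f\,Pg\;\Delta\log f+g\,Pf\;\Delta\log g\big).
\]
So it suffices to make $E$ negative. Take smooth $\ell,\varphi$ with zero normal derivatives, and set
\[
f=e^{\ell+\varphi/\ep},\qquad g=e^{\ell-\varphi/\ep},\qquad V=|\nabla\varphi|^2,\qquad\varrho=e^{2\ell+V}.
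\]
For $s\in[0,1]$, the function $y_s=e^{\varphi/\ep}e^{s\ep^2\Delta}g$ solves the Neumann problem
\[
\partial_sy=\ep^2\Delta y-\ep\mathcal Ay+Vy,\qquad y_0=e^\ell,
\]
where $\mathcal A=2\nabla\varphi\cdot\nabla+\Delta\varphi$ is skew-symmetric. The energy estimate for $y_s-e^{\ell+sV}$ gives $\|y_s-e^{\ell+sV}\|_{L^2}\le C\ep$ and $\int_0^1\|\nabla y_s\|_{L^2}^2\dd s\le C$. For smooth $\psi$, test the equation with $\psi e^{\ell+(1-s)V}$. Since $f\,Pg=e^\ell y_1$ and
\[
\int_0^1e^{\ell+(1-s)V}\mathcal Ae^{\ell+sV}\dd s=\dv(\varrho\nabla\varphi),
\]
we obtain
\[
\int\psi f\,Pg=\int\psi\varrho-\ep\int\psi\dv(\varrho\nabla\varphi)+O(\ep^2).
\]
The same holds for $g\,Pf$ with $-\varphi$ in place of $\varphi$. Hence, as $\ep\to0$,
\[
E\to E_0=2\int_\Omega\nabla\varrho\cdot\nabla\ell-2\int_\Omega\varrho\,\nabla\varphi\cdot\nabla\Delta\varphi .
\]
Every smooth $\ell$ is a limit, uniformly and in $H^1$, of smooth functions with zero normal derivative. It is therefore enough to find $E_0<0$ with an arbitrary smooth $\varrho>0$. We have $2\ell=\log\varrho-V$ and $\Delta V=2|\nabla^2\varphi|_{\mathrm{HS}}^2+2\nabla\varphi\cdot\nabla\Delta\varphi$, and on the boundary $\partial_\nu V=-2\,\II(\nabla\varphi,\nabla\varphi)$. Thus
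\[
E_0=\int_\Omega\frac{|\nabla\varrho|^2}\varrho+2\int_\Omega\varrho\,|\nabla^2\varphi|_{\mathrm{HS}}^2+2\int_{\partial\Omega}\varrho\,\II(\nabla\varphi,\nabla\varphi).
\]
Since $\Omega$ is not convex, we can choose $\varphi$ with $\II(\nabla\varphi,\nabla\varphi)<0$ at some boundary point. Let $\varrho$ be a bump of small radius $r$ at that point, plus a much smaller positive constant. The boundary term is then at most $-cr^{d-1}$ and the Hessian term is $O(r^d)$, so their sum is negative. Multiplying $\varphi$ by a large constant, with $\varrho$ fixed, makes $E_0<0$. \qed

\end{document}
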